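\documentclass[10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Cscr}{\mathscr{C}}
\newcommand{\Escr}{\mathscr{E}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Kk}{\mathfrak{K}}
\newcommand{\Cobs}{\mathfrak{C}_{\mathrm{obs}}}
\newcommand{\Obs}{\mathrm{Obs}}
\newcommand{\cotang}{\mathrm{T}^{\star}\!}
\newcommand{\cosphere}{\mathrm{S}^{\star}\!}
\newcommand{\ess}{\sigma_{\mathrm{ess}}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Op}{Op}
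\DeclarePairedDelimiter\norm{\|}{\|}
\DeclarePairedDelimiter\abs{|}{|}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Uniform observability for waves with large potential\\
by the method of descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Yax recently showed that, on a closed Riemannian manifold $M$, waves with potential $\lambda V$ are observable at a cost independent of $\lambda\geq 1$ exactly when a geometric condition~\eqref{GCC+} holds.
We give a short proof of this equivalence, under the same hypotheses.
The condition~\eqref{GCC+} turns out to be the usual geometric control condition on a warped product $M\times\TT^4$, and the large parameter appears as a Fourier frequency in $\TT^4$.
Both implications then follow from the classical theorem for a single wave equation, whose proof we include.
Neither semiclassical calculus nor defect measures are needed.
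\end{abstract}

{\small
\begin{center}\textbf{Keywords}\end{center}
\begin{quotation}
\noindent Wave equation, Observability, Geometric control condition, Method of descent, Eisenhart lift.

\medskip\noindent
\textbf{Mathematics Subject Classification:} 35L05, 93B07, 93B05, 58J47.
\end{quotation}}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction, notations and results}

\subsection{Background and motivation}

Throughout the paper we fix:
\begin{itemize}
\item a smooth Riemannian manifold $(M,g)$, compact, connected and without boundary, with Laplace--Beltrami operator $\Delta_g$ and volume element $\mathrm{d}x$;
\item a potential $V\in\Cscr^\infty(M)$ with $0<V\leq 1$;
\item a time $T>0$ and a continuous function $b_\omega\geq 0$ on $M$, with $\omega:=\{b_\omega>0\}$.
\end{itemize}
For $\lambda\geq1$ and $(u_0,u_1)\in H^1(M)\times L^2(M)$, the wave equation
\begin{equation}\label{WE}\tag{WE}
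\partial_t^2u-\Delta_gu+\lambda Vu=0\ \text{ in }\RR\times M,
\qquad (u,\partial_tu)_{|t=0}=(u_0,u_1),
\end{equation}
has a unique solution $u\in\Cscr^0(\RR,H^1(M))\cap\Cscr^1(\RR,L^2(M))$, and its flow conserves the energy
\begin{equation*}
\Escr_\lambda(u_0,u_1):=\frac12\int_M\big(\abs{\nabla_gu_0}_g^2+\lambda V\abs{u_0}^2+\abs{u_1}^2\big)\dd x.
\end{equation*}

\paragraph{Observability inequality.}
For $C>0$, we write $\Obs(\lambda,C)$ for the statement
\begin{equation*}
\forall (u_0,u_1)\in H^1(M)\times L^2(M),\qquad
\Escr_\lambda(u_0,u_1)\leq C\int_0^T\norm{b_\omega\partial_tu(t)}_{L^2(M)}^2\dd t,
\end{equation*}
where $u$ solves~\eqref{WE}.
By duality~\cite{DR77,Lio88}, the best such $C$, called the \emph{observability cost}, also measures how large a source term $b_\omega f$ is needed to bring a wave to rest in time $T$.

For a fixed $\lambda$, the cost is finite if and only if the geometric control condition~\eqref{GCC} below holds.
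This goes back to Rauch--Taylor~\cite{RT74} and Bardos--Lebeau--Rauch~\cite{BLR92}; see also Burq--G\'erard~\cite{BG97}.
The dependence on the potential has been studied by several authors.
Applied to $\lambda V$, their upper bounds grow like $\exp(C\lambda^{1/2})$ in dimension one (Zuazua~\cite{Zua93}) and like $\exp(C\lambda^{2/3})$ in Euclidean domains under a multiplier condition (Duyckaerts--Zhang--Zuazua~\cite{DZZ08}).
Under~\eqref{GCC} alone, Dehman--Ervedoza~\cite{DE14} obtained uniformity over bounded sets of potentials, and Laurent--L\'eautaud~\cite[Theorem~1.5]{LL16} obtained a bound of order $\exp(C\lambda)$.

Yax~\cite{Yax26} determined when the cost stays bounded as $\lambda\to\infty$.
Our purpose is to give a simpler proof of that result.

\subsection{Main result}

\paragraph{Geometric control conditions.}
We write $\pi$ for the projection of a cotangent bundle onto its base, $\cosphere M$ for the unit cosphere bundle, and $\varphi^k_t$ for the Hamiltonian flow of a function $k$.
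Set
\begin{equation*}
q(x,\xi):=\sqrt{\abs{\xi}_g^2+V(x)},\qquad (x,\xi)\in\cotang M.
\end{equation*}
With the terminology of~\cite{Yax26}, the conditions on the pair $(\omega,T)$ are
\begin{gather}
\forall\rho\in\cosphere M,\ \exists t\in(0,T),\quad \pi\circ\varphi_t^{\abs{\xi}_g}(\rho)\in\omega,\label{GCC}\tag{GCC}\\
\forall\rho\in\cotang M,\ \exists t\in(0,T),\quad \pi\circ\varphi_t^{q}(\rho)\in\omega,\label{GCCV}\tag{GCC$_V$}\\
\text{both \eqref{GCC} and \eqref{GCCV} hold.}\label{GCC+}\tag{GCC$_V^+$}
\end{gather}

\paragraph{Uniform observability.}
The following statement is~\cite[Theorem~1.5]{Yax26}.

\begin{theorem}[Yax]\label{Th:main}
The pair $(\omega,T)$ satisfies~\eqref{GCC+} if and only if
\begin{equation}\label{UO}\tag{UO}
\exists\,\Cobs\in(0,\infty),\ \forall\lambda\geq1,\quad \Obs(\lambda,\Cobs)\text{ holds.}
\end{equation}
\end{theorem}

\subsection{Sketch of the proof and plan of the paper}

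The proof in~\cite{Yax26}, which is the only one we know of, treats bounded and unbounded $\lambda$ separately.
In the unbounded case, frequencies of size $O(\sqrt\lambda)$ are described by semiclassical defect measures, and higher frequencies by second microlocal defect measures constructed for this purpose.
Both kinds of measures are then sliced in time and propagated.
Necessity is a further argument, based on coherent states.

We instead remove the large parameter by adding variables.
On $M\times\TT^4$,
\begin{equation}\label{eq:descent}
(-\Delta_g-V\Delta_y+\theta V)\big(u(x)e^{ik\cdot y}\big)
=e^{ik\cdot y}\big(-\Delta_g+(\theta+\abs{k}^2)V\big)u,\qquad k\in\ZZ^4.
\end{equation}
Every nonnegative integer is a sum of four squares.
Hence one wave equation on $M\times\TT^4$ contains the equations~\eqref{WE} for all $\lambda\in\{\theta,\theta+1,\theta+2,\dots\}$, and it is observable exactly when these have a common cost.
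Its rays project onto the two families of curves in~\eqref{GCC+}.
It then only remains to let $\theta$ run over the compact interval $[1,2]$.

Section~\ref{sec:prelim} sets up this correspondence.
Sufficiency of~\eqref{GCC+} is deduced in Section~\ref{sec:CS} and necessity in Section~\ref{sec:CN}.
Microlocal analysis enters only through the classical theorem for one fixed operator (Theorem~\ref{Th:classical}), which involves no parameter.
Both directions of that theorem, on $M$, are also inputs of the original proof~\cite[Sections~5.1 and~6]{Yax26}.
For completeness, Appendix~\ref{app} derives it from textbook facts.

\paragraph{Origin of the ideas.}
Viewing a Klein--Gordon equation as a Fourier mode of a wave equation in more variables is a form of Hadamard's method of descent~\cite{Had23}, also familiar from Kaluza--Klein theory.
The metric~\eqref{df:lift} below is, with four added variables in place of one, the Riemannian lift of Eisenhart~\cite{Eis28}; see~\cite{CA15}.
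In control theory, Fourier decomposition along a symmetry was used by Allibert~\cite{All98} on surfaces of revolution and by Beauchard--Cannarsa--Guglielmi~\cite{BCG14} for Grushin operators.
These works study the modes in order to understand the full equation, whereas we obtain the uniform estimate for the modes from the full equation.
What we add is the identification of~\eqref{GCC+} with the control condition of the lift, and the passage to all real $\lambda\geq1$ through sums of four squares.

\section{Geometric and analytic preliminaries}\label{sec:prelim}

\subsection{Observability for a fixed operator}

Let $(N,G)$ be a smooth, compact, connected Riemannian manifold without boundary, and define $L^2(N)$ with any smooth positive density.
Let $P$ be a second order differential operator on $N$ with smooth real coefficients and principal symbol $\abs{\zeta}_G^2$.
Assume that $P$ is symmetric in $L^2(N)$ and bounded below by a positive constant.
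Then $P$ is selfadjoint on $H^2(N)$, and $P^{1/2}$ is an isomorphism from $H^1(N)$ onto $L^2(N)$.

\begin{theorem}[{\cite{RT74,BLR92,BG97}}]\label{Th:classical}
Let $\beta\geq0$ be a continuous function on $N$.
The pair $(\{\beta>0\},T)$ satisfies~\eqref{GCC} on $(N,G)$ if and only if there is $C>0$ such that every solution $w\in\Cscr^0(\RR,H^1(N))\cap\Cscr^1(\RR,L^2(N))$ of $\partial_t^2w+Pw=0$ satisfies
\begin{equation}\label{eq:obs:N}
\frac12\Big(\norm{P^{1/2}w(0)}_{L^2(N)}^2+\norm{\partial_tw(0)}_{L^2(N)}^2\Big)
\leq C\int_0^T\norm{\beta\,\partial_tw(t)}_{L^2(N)}^2\dd t.
\end{equation}
\end{theorem}

This is proved, in exactly this form, in Appendix~\ref{app}.

\subsection{Lift to a warped product}

Let $\TT^4:=(\RR/2\pi\ZZ)^4$, with Haar probability measure $\mathrm{d}y$, and let $\NN_0:=\{0,1,2,\dots\}$.
From now until the appendix we take
\begin{equation}\label{df:lift}
N:=M\times\TT^4,\qquad
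G:=g+\frac{1}{V(x)}\sum_{j=1}^4\mathrm{d}y_j^2,\qquad
\beta(x,y):=b_\omega(x),
\end{equation}
and we define $L^2(N)$ with the product density $\mathrm{d}x\dd y$.
For $\theta\geq1$ we set
\begin{equation*}
P_\theta:=-\Delta_g-V(x)\Delta_y+\theta V(x).
\end{equation*}
The principal symbol of $P_\theta$ is $\abs{\xi}_g^2+V(x)\abs{\eta}^2=\abs{(\xi,\eta)}_G^2$.
Since $V$ does not depend on $y$, the operator $P_\theta$ is symmetric, with quadratic form
\begin{equation}\label{eq:form}
\int_N\big(\abs{\nabla_gw}_g^2+V\abs{\nabla_yw}^2+\theta V\abs{w}^2\big)\dd x\dd y
\ \geq\ (\min V)\norm{w}_{L^2(N)}^2.
\end{equation}
So Theorem~\ref{Th:classical} applies to $P_\theta$.
The next two lemmas translate its two assertions back to $M$.

\begin{lemma}[Rays]\label{lem:rays}
The pair $(\omega\times\TT^4,T)$ satisfies~\eqref{GCC} on $(N,G)$ if and only if $(\omega,T)$ satisfies~\eqref{GCC+}.
\end{lemma}

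\begin{proof}[Proof of Lemma~\ref{lem:rays}]
The geodesic flow of $(N,G)$ is the Hamiltonian flow of
\begin{equation*}
Q(x,\xi,\eta):=\sqrt{\abs{\xi}_g^2+V(x)\abs{\eta}^2},\qquad (\xi,\eta)\neq0.
\end{equation*}
Since $Q$ is homogeneous of degree one, multiplying the initial covector by a positive number does not change the parametrized curve $t\mapsto(x(t),y(t))$.
We may therefore test~\eqref{GCC} on the covectors for which
\begin{equation*}
\text{either}\quad \eta=0\text{ and }\abs{\xi}_g=1,
\qquad\text{or}\quad \abs{\eta}=1\text{ and $\xi$ is arbitrary}.
\end{equation*}
As $Q$ does not depend on $y$, the momentum $\eta$ is constant along the flow.
The equations $\dot x=\partial_\xi Q$, $\dot\xi=-\partial_xQ$ then say that $(x,\xi)$ follows the Hamiltonian flow of $Q(\cdot,\cdot,\eta)$ on $\cotang M$.
This function is $\abs{\xi}_g$ in the first case and $q$ in the second.
Thus the covectors of the first kind give~\eqref{GCC} for $(\omega,T)$, and those of the second kind give~\eqref{GCCV}.
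\end{proof}

\begin{lemma}[Fourier modes]\label{lem:modes}
Let $\theta\geq1$ and $C>0$.
Inequality~\eqref{eq:obs:N} holds for $P=P_\theta$ with constant $C$ if and only if $\Obs(\theta+n,C)$ holds for every $n\in\NN_0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:modes}]
Expand a finite energy solution of $\partial_t^2w+P_\theta w=0$ as $w=\sum_{k\in\ZZ^4}w_k(t,x)e^{ik\cdot y}$.
By~\eqref{eq:descent}, each $w_k$ is a finite energy solution of~\eqref{WE} with $\lambda=\theta+\abs{k}^2$.
By~\eqref{eq:form} and Parseval's identity, inequality~\eqref{eq:obs:N} reads
\begin{equation}\label{eq:parseval}
\sum_{k\in\ZZ^4}\Escr_{\theta+\abs{k}^2}\big(w_k(0),\partial_tw_k(0)\big)
\leq C\sum_{k\in\ZZ^4}\int_0^T\norm{b_\omega\partial_tw_k(t)}_{L^2(M)}^2\dd t.
\end{equation}
If $\Obs(\theta+n,C)$ holds for all $n\in\NN_0$, then~\eqref{eq:parseval} holds term by term.

Conversely, let $n\in\NN_0$ and let $u$ solve~\eqref{WE} with $\lambda=\theta+n$.
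By Lagrange's four-square theorem~\cite[Chapter~XX]{HW79}, there is $k\in\ZZ^4$ with $\abs{k}^2=n$.
Then $w:=u(t,x)e^{ik\cdot y}$ solves $\partial_t^2w+P_\theta w=0$, and~\eqref{eq:parseval} for this $w$ is the inequality required in $\Obs(\theta+n,C)$.
\end{proof}

\section{\texorpdfstring{\eqref{GCC+}}{(GCC+)} implies uniform observability \texorpdfstring{\eqref{UO}}{(UO)}}\label{sec:CS}

\subsection{Small changes of the parameter}

The point of the following lemma is that $\delta$ does not depend on $\mu$.

\begin{lemma}\label{lem:perturbation}
For every $C>0$ there is $\delta(C)>0$ such that, for all $\lambda,\mu\geq1$ with $\abs{\lambda-\mu}<\delta(C)$, the statement $\Obs(\mu,C)$ implies $\Obs(\lambda,4C)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:perturbation}]
Choose $\delta=\delta(C)>0$ such that $\delta+4CT^3\norm{b_\omega}_{L^\infty}^2\delta^2\leq\frac12$.
Let $u$ and $v$ solve~\eqref{WE} with the same data $(u_0,u_1)$ and with parameters $\lambda$ and $\mu$ respectively.
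Put $E:=\Escr_\lambda(u_0,u_1)$.
Since $V^2\leq V\leq\lambda V$, conservation of energy gives
\begin{equation}\label{eq:Vu}
\norm{Vu(t)}_{L^2}^2\leq\int_MV\abs{u(t)}^2\dd x\leq2E,\qquad t\in\RR.
\end{equation}
In particular, $\Escr_\mu(u_0,u_1)=E+\frac{\mu-\lambda}{2}\int_MV\abs{u_0}^2\dd x\geq(1-\delta)E$.

The difference $u-v$ has zero initial data and satisfies $(\partial_t^2-\Delta_g+\mu V)(u-v)=(\mu-\lambda)Vu$.
By Duhamel's formula,
\begin{equation*}
\partial_t(u-v)(t)=(\mu-\lambda)\int_0^t\cos\Big((t-s)\sqrt{-\Delta_g+\mu V}\Big)Vu(s)\dd s.
\end{equation*}
The cosine has norm at most $1$ on $L^2(M)$, so~\eqref{eq:Vu} yields $\norm{\partial_t(u-v)(t)}_{L^2}^2\leq2\delta^2T^2E$ for $t\in[0,T]$.
Applying $\Obs(\mu,C)$ to $v$, we obtain
\begin{equation*}
(1-\delta)E\leq C\int_0^T\norm{b_\omega\partial_tv}_{L^2}^2\dd t
\leq2C\int_0^T\norm{b_\omega\partial_tu}_{L^2}^2\dd t+4CT^3\norm{b_\omega}_{L^\infty}^2\delta^2E.
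\end{equation*}
By the choice of $\delta$, this gives $E\leq4C\int_0^T\norm{b_\omega\partial_tu}_{L^2}^2\dd t$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of the sufficiency in Theorem~\ref{Th:main}]
Assume~\eqref{GCC+} and let $\theta\in[1,2]$.
By Lemma~\ref{lem:rays} and Theorem~\ref{Th:classical}, inequality~\eqref{eq:obs:N} holds for $P_\theta$ with some constant $C_\theta$.
By Lemma~\ref{lem:modes}, $\Obs(\theta+n,C_\theta)$ holds for all $n\in\NN_0$.

The open intervals with center $\theta$ and radius $\delta(C_\theta)$ cover $[1,2]$.
Take a finite subcover, with centers $\theta_1,\dots,\theta_J$.
Given $\lambda\geq1$, choose $n\in\NN_0$ with $\lambda-n\in[1,2]$, and then $j$ with $\abs{\lambda-(\theta_j+n)}<\delta(C_{\theta_j})$.
Lemma~\ref{lem:perturbation} with $\mu=\theta_j+n$ gives $\Obs(\lambda,4C_{\theta_j})$.
Hence~\eqref{UO} holds with $\Cobs:=4\max_jC_{\theta_j}$.
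\end{proof}

\section{Uniform observability \texorpdfstring{\eqref{UO}}{(UO)} implies \texorpdfstring{\eqref{GCC+}}{(GCC+)}}\label{sec:CN}

\begin{proof}[Proof of the necessity in Theorem~\ref{Th:main}]
Assume~\eqref{UO}.
Then $\Obs(1+n,\Cobs)$ holds for all $n\in\NN_0$, so~\eqref{eq:obs:N} holds for $P_1$ by Lemma~\ref{lem:modes}.
By Theorem~\ref{Th:classical}, the pair $(\omega\times\TT^4,T)$ satisfies~\eqref{GCC} on $(N,G)$.
By Lemma~\ref{lem:rays}, this is~\eqref{GCC+}.
\end{proof}

\appendix

\section{Proof of Theorem~\ref{Th:classical}}\label{app}

No novelty is claimed in this appendix.
The analysis of the Gramian by Egorov's theorem is due to Dehman--Lebeau~\cite{DL09}; see also Laurent--L\'eautaud~\cite{LL16} and, for continuous weights, Humbert--Privat--Tr\'elat~\cite{HPT19}.
The treatment of the kernel is a version of the argument on invisible solutions from~\cite{BLR92}.

\paragraph{Standard facts.}
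Let $(N,G)$, $P$ and $\beta$ be as in Theorem~\ref{Th:classical}.
Set $\Lambda:=P^{1/2}$, and let $\varphi_t$ be the geodesic flow on $\cosphere N$.
Fix a quantization.
For $c\in\Cscr^\infty(\cosphere N)$, let $\Op(c)$ be the quantization of the $0$-homogeneous extension of $c$, cut off near the zero section.
For a bounded operator $A$, let $\ess(A)$ be the set of $z\in\mathbb{C}$ such that $A-z$ is not Fredholm.
This set is unchanged by compact perturbations, and $A\mapsto\min\ess(A)$ is $1$-Lipschitz on selfadjoint operators.
We use the following results.
\begin{enumerate}
\item[(a)] The operator $\Lambda$ is classical pseudodifferential of order $1$, with principal symbol $\abs{\zeta}_G$ (Seeley~\cite{See67}).
In particular $[\Lambda,a]$ is bounded on $L^2(N)$ for $a\in\Cscr^\infty(N)$.
Moreover $\Lambda^{-1}$ is compact, by Rellich's theorem.
\item[(b)] For $a\in\Cscr^\infty(N)$, the operator $e^{it\Lambda}ae^{-it\Lambda}-\Op(a\circ\pi\circ\varphi_t)$ is bounded from $L^2(N)$ to $H^1(N)$, locally uniformly in $t\in\RR$ (Egorov's theorem; see~\cite[Chapter~7]{Tay96} or~\cite[Appendix~A]{LL16}).
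\item[(c)] A classical pseudodifferential operator of order $0$ is Fredholm on $L^2(N)$ if and only if it is elliptic~\cite[Chapter~XIX]{Hor85}.
Thus $\ess(\Op(c))=c(\cosphere N)$.
\item[(d)] An eigenfunction of $P$ cannot vanish on a nonempty open subset of the connected manifold $N$ (Aronszajn~\cite{Aro57}).
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{Th:classical}]
\emph{Step 1: the Gramian.}
The formulas $f_\pm:=\frac12\big(\partial_tw(0)\pm i\Lambda w(0)\big)$ put the finite energy solutions $w$ in bijection with the pairs $f=(f_+,f_-)\in L^2(N)^2$.
The left-hand side of~\eqref{eq:obs:N} equals $\norm{f}^2$, and
\begin{equation*}
\partial_tw(t)=e^{it\Lambda}f_++e^{-it\Lambda}f_-.
\end{equation*}
For $s>0$ and $a\in\Cscr^0(N,\RR)$, we therefore have $\int_0^s\langle a\,\partial_tw,\partial_tw\rangle\dd t=\langle\Gc_s(a)f,f\rangle$, where
\begin{equation*}
\Gc_s(a):=\int_0^s
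\begin{pmatrix}
e^{-it\Lambda}ae^{it\Lambda}&e^{-it\Lambda}ae^{-it\Lambda}\\
e^{it\Lambda}ae^{it\Lambda}&e^{it\Lambda}ae^{-it\Lambda}
\end{pmatrix}\dd t.
\end{equation*}
The integral is taken in the strong sense, and defines a selfadjoint operator of norm at most $2s\norm{a}_{L^\infty}$.
Inequality~\eqref{eq:obs:N} holds for some $C$ if and only if the nonnegative operator $\Gc_T(\beta^2)$ is invertible.

\medskip\noindent
\emph{Step 2: its essential spectrum.}
We claim that
\begin{equation}\label{eq:ess}
\min\ess(\Gc_s(a))=\Kk_s(a):=\min_{\rho\in\cosphere N}\int_0^sa\circ\pi\circ\varphi_t(\rho)\dd t.
\end{equation}
Both sides are continuous in $a$ for the uniform norm, so we may assume that $a$ is smooth.
Differentiate $e^{it\Lambda}ae^{it\Lambda}$ on smooth functions, use $\Lambda a+a\Lambda=2\Lambda a-[\Lambda,a]$, and integrate.
This gives
\begin{equation*}
2i\int_0^se^{it\Lambda}ae^{it\Lambda}\dd t
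=\Lambda^{-1}\Big(e^{is\Lambda}ae^{is\Lambda}-a+i\int_0^se^{it\Lambda}[\Lambda,a]e^{it\Lambda}\dd t\Big).
\end{equation*}
By~(a), this off-diagonal entry of $\Gc_s(a)$ is compact.
So is the other one, which is its adjoint.
By~(b), the diagonal entries equal $\Op(c_-)$ and $\Op(c_+)$ up to compact operators, where $c_\pm:=\int_0^sa\circ\pi\circ\varphi_{\pm t}\dd t$.
The functions $c_+$ and $c_-=c_+\circ\varphi_{-s}$ have the same range, so~(c) gives~\eqref{eq:ess}.

\medskip\noindent
\emph{Step 3: necessity.}
By continuity of $\beta$ and compactness of $\cosphere N$, the pair $(\{\beta>0\},T)$ satisfies~\eqref{GCC} if and only if $\Kk_T(\beta^2)>0$.
If $\Gc_T(\beta^2)\geq0$ is invertible, this follows from~\eqref{eq:ess}.

\medskip\noindent
\emph{Step 4: sufficiency.}
Assume $\Kk_T(\beta^2)>0$.
By~\eqref{eq:ess}, the selfadjoint operator $\Gc_T(\beta^2)$ is Fredholm, so it suffices to prove that it is injective.
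The spaces
\begin{equation*}
\Nc_s:=\ker\Gc_s(\beta^2)=\{f:\ \beta\,\partial_tw(t)=0\text{ for all }t\in[0,s]\}
\end{equation*}
are nonincreasing in $s$.
Since $\Kk_s(\beta^2)$ is continuous in $s$, it is positive for $s$ close to $T$, and then $\dim\Nc_s<\infty$ by~\eqref{eq:ess}.
Hence there are $0<s<s'\leq T$ such that $\Nc_s=\Nc_{s'}$ and this space has finite dimension.

Time translation acts on $f$ by the unitary group $U(t):=\mathrm{diag}(e^{it\Lambda},e^{-it\Lambda})$.
For $0\leq t\leq s'-s$ we have $U(t)\Nc_s=U(t)\Nc_{s'}\subset\Nc_s$, with equality because the dimensions agree.
So $\Nc_s$ is invariant under the whole group.
If $\Nc_s\neq\{0\}$, it thus contains some $f\neq0$ with $U(t)f=e^{it\tau}f$ for all $t$, where $\tau\in\RR$.
This means that $\Lambda f_\pm=\pm\tau f_\pm$, and since $\Lambda>0$, exactly one of $f_+$, $f_-$ is nonzero.
Then $\partial_tw(0)=f_++f_-$ is an eigenfunction of $P$ that vanishes on the nonempty open set $\{\beta>0\}$, contradicting~(d).
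Therefore $\Nc_T\subset\Nc_s=\{0\}$.
\end{proof}

\end{document}
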